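\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{notation}{Notation}

\newcommand{\D}{\mathcal{D}^0}
\newcommand{\Pm}{\mathcal{P}^0_-}
\newcommand{\Pp}{\mathcal{P}^0_+}
\newcommand{\hl}{\mathfrak{H}_\Lambda}
\newcommand{\gH}{\mathfrak{H}}
\newcommand{\gS}{\mathfrak{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\RR}{\mathbb{R}^3}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\ps}[2]{\langle #1,#2\rangle}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}
\newcommand{\nc}[1]{\lVert #1\rVert_{\mathcal C}}
\newcommand{\nx}[1]{\lVert #1\rVert_{\mathrm{Ex}}}
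\newcommand{\ns}[2]{\lVert #2\rVert_{\gS_{#1}}}
\newcommand{\cou}{*|\cdot|^{-1}}
\newcommand{\eps}{\varepsilon}

\title{\textbf{Excited states of atoms and molecules\\ in the Bogoliubov-Dirac-Fock model}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Bogoliubov-Dirac-Fock (BDF) model, the electrons of an atom and the polarized Dirac sea are described together by one projector of infinite rank. In the presence of nuclei, the solutions of this model known so far are minimizers.

We prove that a neutral or positively charged atom with an even number of electrons has infinitely many excited states. The hypothesis is an explicit bound on the coupling constant, and it allows every ultraviolet cut-off $\Lambda\ge1$.

We also consider arbitrary molecules with any number $N<Z+1$ of electrons, and we prove that the number of their excited states tends to infinity as the coupling constant tends to zero. Without the exchange term, positive molecular ions have infinitely many.
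\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{The Dirac operator}

We use units in which $\hbar$, the speed of light and the bare mass of the electron equal $1$. A free electron is governed by the operator \cite{Th}
\[
D_0:=\beta-i\boldsymbol\alpha\cdot\nabla,\qquad
\beta=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
\alpha_j=\begin{pmatrix}0&\sigma_j\\ \sigma_j&0\end{pmatrix},
\]
on $L^2(\RR,\mathbb C^4)$, where the $\sigma_j$ are the Pauli matrices. A function $f$ with $\beta f=f$ is called an \emph{upper spinor}. The spectrum of $D_0$ is $(-\infty,-1]\cup[1,\infty)$. In Dirac's picture the negative part is filled by a sea of virtual electrons, which is deformed by every charge placed in it.

\subsection{Excited states}

A neutral atom has a Rydberg series: infinitely many bound states in which the outer electrons are less and less bound. In mean-field theories such states are critical points of a nonlinear energy.

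For the Hartree-Fock model with $N$ electrons and nuclear charge $Z>N-1$, Lieb and Simon \cite{LS} found a minimizer. Lions \cite{Lions} obtained infinitely many critical points for $N\le Z$, and Lewin \cite{Lew} constructed a series below the first ionization threshold; see also \cite{JJ}. The relativistic analogue of Lions' theorem is due to Esteban and S\'er\'e \cite{ES} and to Paturel \cite{Pat}. It concerns the Dirac-Fock model, in which the Dirac sea is absent.

Our aim is to obtain excited states when the sea is present and reacts to the electrons.

\subsection{Symmetries}

The group $\mathbf{SU}(2)\times\mathbb Z_2$ acts on spinors by rotations and by the parity $\psi(x)\mapsto\beta\psi(-x)$. The irreducible representations that occur are labelled by the spin-orbit number $\sigma\in\mathbb Z\setminus\{0\}$ and have dimension $d_\sigma=2|\sigma|$. Each occurs in the upper spinors with an arbitrary radial profile \cite[Section 4.6]{Th}.

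\begin{notation}
The letter $G$ denotes either this group or the trivial group. In the second case there is a single label $\sigma$, with $d_\sigma=1$. A \emph{shell} of type $\sigma$ is an irreducible invariant subspace with label $\sigma$.

A \emph{configuration} is a finitely supported family $\mathbf N=(N_\sigma)$ of non-negative integers, where $N_\sigma$ counts the shells of type $\sigma$. We require $N_{\sigma_0}\ge1$ for some type $\sigma_0$ of the least possible dimension $d_0$. The number of electrons is $N=\sum d_\sigma N_\sigma$.
\end{notation}

For $G=\mathbf{SU}(2)\times\mathbb Z_2$ we have $d_0=2$, and every even $N\ge2$ comes from a configuration.

\subsection{The BDF model}

The model is due to Chaix and Iracane \cite{CI}, and its mathematical form to Hainzl, Lewin, S\'er\'e and Solovej \cite{HLS1,HLS2,HLSo,HLS3}. We treat at the same time the \emph{reduced} model \cite{GLS}, which has no exchange term.

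\begin{notation}
We set $\xi=1$ for the BDF model and $\xi=0$ for the reduced one.
\end{notation}

Fix a coupling constant $0<\alpha<4/\pi$ and a cut-off $\Lambda\ge1$. All operators act on the space $\hl$ of spinors whose Fourier transform is supported in the ball $B_\Lambda$ of radius $\Lambda$; potentials are always compressed to this space. By \cite{HLSo} (see also \cite[Section 2.1]{HLS3}) there is a Fourier multiplier
\begin{equation}\label{form}
\D(p)=g_0(|p|)\beta+g_1(|p|)\,\boldsymbol\alpha\cdot\frac p{|p|},\qquad r\le g_1(r)\le rg_0(r),
\end{equation}
which solves
\begin{equation}\label{free}
\D(p)=D_0(p)+\frac{\xi\alpha}{4\pi^2}\int_{B_\Lambda}\frac{\operatorname{sign}\D(q)}{|p-q|^2}\,dq .
\end{equation}
The free vacuum is $\Pm:=\chi_{(-\infty,0)}(\D)$. We write $\Pp:=1-\Pm$ and $m:=\inf\operatorname{spec}|\D|\ge1$.

\begin{notation}
We write $f_\pm=\mathcal P^0_\pm f$ and $A^{+-}=\Pp A\Pm$, and similarly for the other blocks. The Schatten classes are denoted by $\gS_p$. We set
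\[
\|A\|_0:=\ns1{A^{++}}+\ns1{A^{--}}+\ns2{A^{+-}}+\ns2{A^{-+}},\qquad \Tr_0A:=\Tr(A^{++}+A^{--}).
\]
An operator $A\in\gS_2$ has a smooth kernel. Its density is $\rho_A(x)=\Tr_{\mathbb C^4}A(x,x)$, and $R_A$ is the operator with kernel $A(x,y)/|x-y|$. We use the Hilbert norms
\[
\nc\rho^2=D(\rho,\rho):=4\pi\int\frac{|\widehat\rho(k)|^2}{|k|^2}dk,\qquad
\nx A^2=X(A,A):=\iint\frac{|A(x,y)|^2}{|x-y|}dxdy,
\]
where the Fourier transform is unitary.
\end{notation}

The nuclei are given by a real density $\nu\in L^1(\RR)$ with $\nc\nu<\infty$, and $Z:=\int\nu$. A \emph{state} is an orthogonal projector $P$ such that $Q:=P-\Pm\in\gS_2$. Its charge is the integer $\Tr_0Q$. Its energy and its mean-field operator are
\begin{align*}
\E(Q)&:=\Tr_0(\D Q)-\alpha D(\rho_Q,\nu)+\frac\alpha2\big(\nc{\rho_Q}^2-\xi\nx Q^2\big),\\
D_Q&:=\D+\alpha(\rho_Q-\nu)\cou-\alpha\xi R_Q .
\end{align*}
The state is a \emph{critical point} when $[D_Q,P]=0$.

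\subsection{Minimizers and critical points}

The polarized vacuum, which is the global minimizer of $\E$, was constructed in \cite{HLS1,HLS2}.

In \cite{HLS3}, Hainzl, Lewin and S\'er\'e found minimizers of charge $N$ at weak coupling and near the non-relativistic limit. For the reduced model, minimizers were obtained by Gravejat, Lewin and S\'er\'e \cite{GLS}.

In \cite{SokP,SokD}, Sok found non-minimizing critical points for $\nu=0$. They have charge zero and describe electron-positron pairs. Some of them come from restricting the energy to rotation-invariant projectors, as we do for atoms.

To our knowledge, no excited state was known in the presence of nuclei. The critical points that we construct have the form
\begin{equation}\label{scf}
P=\chi_{(-\infty,0)}(D_Q)+\sum_{i=1}^N\kb{\psi_i}{\psi_i},\qquad D_Q\psi_i=\mu_i\psi_i,\qquad 0<\mu_1\le\dots\le\mu_N<m,
\end{equation}
with orthonormal $\psi_i$. The first term is the polarized sea. It will have charge zero, so that $P$ has charge $N$. We use the condition
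\begin{equation}\label{small}
2\alpha N+\frac{\alpha^2}{m}\nc\nu^2<\frac15 .
\end{equation}

\begin{theorem}[Atoms]\label{th1}
Let $\xi=1$, $\Lambda\ge1$, and let $\nu$ be radial. Let $\mathbf N$ be a configuration for $G=\mathbf{SU}(2)\times\mathbb Z_2$ such that $N<Z+1$ and \eqref{small} holds.

Then $\E$ has infinitely many $G$-invariant critical points $P^{(k)}$ of charge $N$. They have the form \eqref{scf}, and their orbitals fill $N_\sigma$ shells of each type $\sigma$. As $k\to\infty$, the highest level $\mu^{(k)}_N$ tends to $m$ and the Morse index of $P^{(k)}$ tends to infinity.
\end{theorem}

\begin{theorem}[Molecules]\label{th2}
Let $\xi=1$. Fix $\Lambda\ge1$, a density $\nu$ and an integer $1\le N<Z+1$. For every $J$ there is $\alpha_J>0$ such that, for $\alpha\le\alpha_J$, the energy has at least $J$ critical points of charge $N$ and of the form \eqref{scf}, none of which is a local minimizer.
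\end{theorem}

\begin{theorem}[Reduced model]\label{th3}
Let $\xi=0$, $\Lambda\ge1$ and $1\le N<Z$, and assume \eqref{small}. Then the conclusion of Theorem \ref{th1} holds with $G$ trivial, whatever the shape of $\nu$.
\end{theorem}

\begin{remark}
Since $m\ge1$, condition \eqref{small} can be checked independently of $\Lambda$. In particular $\alpha\log\Lambda$ need not be small. It holds for helium with $\alpha=1/137$ and a uniformly charged nucleus of radius $5\cdot10^{-3}$, which is about $2$ fm.
\end{remark}

\begin{remark}
We do not prove that the model with exchange has infinitely many critical points at fixed $\alpha$ when $N$ is odd or $\nu$ is not radial. In that model an electron can bind to its own polarization cloud \cite{Sok1}. A weakly bound orbital may then lose mass at infinity, which does not happen in Hartree-Fock theory.
\end{remark}

\subsection{Remarks and notations about $\D$}

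We write $E(p)=(g_0^2+g_1^2)^{1/2}$ for the symbol of $|\D|$. By \eqref{form} and \eqref{free}, $E(p)\ge|p|$ and $1\le g_0\le1+\alpha\Lambda/\pi$. From now on we assume \eqref{small}, so that $\alpha<1/10$.

\begin{lemma}\label{threshold}
We have $m=g_0(0)$. Moreover there is a constant $K_0$, depending only on $\Lambda$, such that
\[
E(p)\ge m+|p|^2/K_0\quad\text{and}\quad|g_0(|p|)-m|\le K_0|p|^2\qquad\text{on }B_\Lambda .
\]
\end{lemma}

The equality $m=g_0(0)$ was proved in \cite{HLS3} for $\alpha$ small at fixed $\Lambda$. We need it for all cut-offs, and we prove the lemma in Section \ref{sthr}.

\begin{notation}
The letter $K$ stands for constants that may change from line to line. Except in Section \ref{smol}, they may depend on $\alpha,\Lambda,\nu$ and $\mathbf N$.
\end{notation}

\section{Description of the model}

\subsection{The BDF energy}

We recall some standard facts \cite{HLS1,HLS3}. A state satisfies $Q^2=Q^{++}-Q^{--}$ and
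\begin{equation}\label{index}
\Tr_0Q=\dim(\Ran P\cap\Ran\Pp)-\dim(\ker P\cap\Ran\Pm).
\end{equation}
The first identity gives $\Tr_0(\D Q)=\Tr(|\D|Q^2)$ and, for two states,
\begin{equation}\label{lip}
\|Q-Q'\|_0\le(2+\ns2Q+\ns2{Q'})\ns2{Q-Q'} .
\end{equation}
The map $A\mapsto\rho_A$ is bounded from $\gS_2$ to $L^2$. By \cite[Lemma 1]{HLS3},
\begin{equation}\label{dens}
\nc{\rho_A}\le K(\Lambda)\|A\|_0\qquad\text{uniformly for }\alpha\le1/10 .
\end{equation}

\noindent-- Kato's inequality $|x|^{-1}\le\frac\pi2|\nabla|$ gives, for self-adjoint $A$ and for $\Gamma\ge0$,
\begin{equation}\label{kato}
\nx A^2\le\frac\pi2\Tr(|\nabla|A^2),\qquad
\nx\Gamma^2\le\nc{\rho_\Gamma}^2\le\frac\pi2\Tr(\Gamma)\Tr(|\nabla|\Gamma).
\end{equation}
We also have
\begin{equation}\label{pot}
\|(\rho\cou)f\|^2\le\nc\rho^2\ps f{|\nabla|f},\qquad
\|R_Af\|^2\le\frac\pi2\nx A^2\ps f{|\nabla|f}.
\end{equation}
The second bound follows from the Cauchy-Schwarz and Kato inequalities. For the first, put $\phi=\rho\cou$ and use H\"older's inequality with the sharp Sobolev inequalities \cite[Chapter 8]{LL}
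\[
3(\pi/2)^{4/3}\|\phi\|_{L^6}^2\le4\pi\nc\rho^2,\qquad(2\pi^2)^{1/3}\|f\|_{L^3}^2\le\ps f{|\nabla|f};
\]
the resulting constant is $8/(3\pi)<1$.

By Hardy's inequality, $R_A\in\gS_2$ and $\|R_Af\|\le2\ns2A\|\nabla f\|$. By the Kato-Seiler-Simon inequality \cite[Theorem 4.1]{Sim}, $\phi$ defines an operator of $\gS_6$. In particular $D_Q-\D$ is compact.

\noindent-- Set
\[
V[A]:=\alpha(\rho_A\cou-\xi R_A),\qquad\I(A,B):=D(\rho_A,\rho_B)-\xi X(A,B).
\]
The energy is quadratic: for self-adjoint $A$,
\begin{equation}\label{expand}
\begin{aligned}
\E(Q+A)&=\E(Q)+\ell_Q(A)+\tfrac\alpha2\I(A,A),\\
\ell_Q(A)&:=\Tr_0(\D A)+\alpha D(\rho_Q-\nu,\rho_A)-\alpha\xi X(Q,A).
\end{aligned}
\end{equation}
When $A$ has finite rank, $\ell_Q(A)=\Tr(D_QA)$.

\begin{lemma}\label{weak}
\begin{enumerate}
\item If $A_n\rightharpoonup0$ in $\gS_2$ and $\|A_n\|_0$ is bounded, then $\rho_{A_n}$ tends weakly to $0$ for the Coulomb norm and $V[A_n]\to0$ strongly.
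\item If $g_n\to g$ and $f_n\rightharpoonup0$ in $\hl$, then $A_n=\kb{g_n}{f_n}$ satisfies $\nc{\rho_{A_n}}+\nx{A_n}\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The densities tend weakly to $0$ in $L^2$ and are bounded by \eqref{dens}, which gives the first claim. Their potentials are bounded in $L^6$ and tend to $0$ in $L^2_{\rm loc}$. Since $\hl\subset L^3\cap L^\infty$, these potentials tend strongly to $0$ as operators. Because of the cut-off, $A_n(x,\cdot)$ is bounded in $L^2$ uniformly in $x$ and tends weakly to $0$. Hence $R_{A_n}f\to0$ pointwise, and
\[
|R_{A_n}f(x)|^2\le\|A_n(x,\cdot)\|_{L^2}^2\,(|f|^2*|\cdot|^{-2})(x).
\]
The last factor is bounded and vanishes at infinity, so $R_{A_n}f\to0$ in $L^2$.

2. Both squared norms are at most $\ps{f_n}{(|g_n|^2\cou)f_n}$, and the potential converges in norm to a compact operator.
\end{proof}

\subsection{Structure of manifold}

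Choose increasing finite-dimensional $G$-invariant subspaces $\gH_n^\pm\subset\Ran\mathcal P^0_\pm$ with dense unions. Let $\Pi_n$ be the projector onto $\gH_n:=\gH_n^+\oplus\gH_n^-$. We allow the value $n=\infty$, with $\Pi_\infty=1$, and we set
\[
D_{Q,n}:=\Pi_nD_Q\Pi_n+(1-\Pi_n)\D(1-\Pi_n).
\]

For finite $n$, let $\mathscr M_n(\mathbf N)$ be the set of $G$-invariant states such that $Q=\Pi_nQ\Pi_n$ and such that the multiplicity of each type $\sigma$ in $P\gH_n$ exceeds that in $\gH_n^-$ by $N_\sigma$. By Schur's lemma this is a finite product of complex Grassmannians, non-empty for large $n$.

We call $A\in\gS_2$ \emph{admissible} at $P$ if it commutes with $G$ and $A=\Pi_n(1-P)AP\Pi_n$. Then
\[
e^{t(A-A^*)}Pe^{-t(A-A^*)}=P+t(A+A^*)+t^2(AA^*-A^*A)+O(t^3).
\]
The operator $D_{Q,n}$ commutes with $G$. By \eqref{expand}, $P$ is therefore critical on $\mathscr M_n(\mathbf N)$ if and only if $[D_{Q,n},P]=0$. Half of the Hessian at such a point is the real quadratic form
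\begin{equation}\label{hess}
h(A)=\Tr\big(D_{Q,n}(AA^*-A^*A)\big)+\frac\alpha2\I(A+A^*,A+A^*).
\end{equation}

\begin{notation}
We write $i_-(P)$, resp. $i_0(P)$, for the largest dimension of a real space of admissible operators on which $h$ is negative definite, resp. non-positive.
\end{notation}

\subsection{Form of the critical points}

By \eqref{small} we can fix $0<\eta\le m/10$ such that $2\alpha(mN+\eta)+\alpha^2\nc\nu^2\le m/5$.

\begin{lemma}\label{gap}
Let $P$ be a $G$-invariant state with $\E(Q)\le mN+\eta$. Put $T=\Tr(|\D|Q^2)$ and $V=D_Q-\D$.
\begin{enumerate}
\item We have $\alpha T\le m/9$ and $\|Vf\|^2\le\frac m4\ps f{|\D|f}$.
\item On $\gH_n$ we have $|D_{Q,n}|\ge\frac12\Pi_n|\D|\Pi_n$. For finite $n$, the negative spectral subspace of $D_{Q,n}$ in $\gH_n$ is isomorphic to $\gH_n^-$ as a representation of $G$.
\item Let $\gamma_e\le P$ and $\gamma_h\le1-P$ be projectors spanned by eigenvectors of $D_{Q,n}$ in $\gH_n$, with positive and negative eigenvalues respectively. Then $\Tr(|\D|(\gamma_e+\gamma_h))\le\frac43T$.
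\end{enumerate}
\end{lemma}

\begin{proof}
1. By \eqref{kato} and $1-\pi\alpha/4\ge9/10$,
\[
\tfrac95\alpha T+\alpha^2\nc{\rho_Q-\nu}^2\le2\alpha\E(Q)+\alpha^2\nc\nu^2\le m/5 .
\]
This bounds $T$. The bound on $V$ follows from \eqref{kato}, \eqref{pot} and
\[
\Big(\alpha\nc{\rho_Q-\nu}+\frac\pi2\alpha\sqrt T\Big)^2\le\Big(1+\frac{5\pi^2\alpha}{36}\Big)\frac m5\le\frac m4 .
\]

2. Let $T_n=\Pi_n|\D|\Pi_n$, which is at least $m$ on $\gH_n$. For $f\in\gH_n$ we have $\|\Pi_n\D f\|=\|T_nf\|$ and $\|Vf\|\le\frac12\|T_nf\|$. Hence $(\Pi_n(\D+tV)\Pi_n)^2\ge T_n^2/4$ for $0\le t\le1$. The first claim follows by taking square roots, and the second by continuity in $t$.

3. Let $D_{Q,n}\psi=\mu\psi$ with $\psi\in\gH_n$ and $\mu>0$. Pairing with $\psi_-$ gives $\ps{\psi_-}{|\D|\psi_-}\le\|\psi_-\|\,\|V\psi\|$. Thus
\[
\ps{\psi_-}{|\D|\psi_-}\le m^{-1}\|V\psi\|^2\le\tfrac14\ps\psi{|\D|\psi}.
\]
It follows that $\Tr(|\D|\gamma_e)\le\frac43\Tr(|\D|\gamma_e^{++})\le\frac43\Tr(|\D|Q^{++})$. In the same way $\Tr(|\D|\gamma_h)\le-\frac43\Tr(|\D|Q^{--})$.
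\end{proof}

\begin{defi}
A $G$-invariant state $P$ is \emph{regular of order} $n\le\infty$ if $Q=\Pi_nQ\Pi_n$, $\E(Q)\le mN+\eta$ and
\[
P=\pi+\gamma,\qquad\pi=\chi_{(-\infty,0)}(D_{Q,n}),\qquad\gamma=\sum_{i=1}^N\kb{\psi_i}{\psi_i}.
\]
Here the $\psi_i\in\gH_n$ are orthonormal eigenvectors of $D_{Q,n}$ with eigenvalues $0<\mu_1\le\dots\le\mu_N$, and they fill $N_\sigma$ shells of each type $\sigma$. We write $W:=\pi-\Pm$.
\end{defi}

\subsection{The screened potential}

The sea hides part of the charge of the atom. The next proposition says that it cannot change the sign of the Coulomb tail.

\begin{proposition}\label{screen}
There is a constant $\epsilon=\epsilon(\alpha,\Lambda,\xi)\ge1$ with the following property. Let $\pi$ be a state, let $\gamma$ be self-adjoint of finite rank, and put $Q=\pi-\Pm+\gamma$. Assume that $[D_Q,\pi]=0$. Then for every real function $g$ with $\widehat g\in C_c^\infty$,
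\[
\lim_{R\to\infty}R\,D\big(\rho_Q-\nu,\,R^{-3}g(\cdot/R)\big)=\frac{\Tr_0Q-Z}{\epsilon}\int\frac{g(x)}{|x|}dx .
\]
\end{proposition}

This is a weak form of the charge renormalization formula, which was proved for minimizers in \cite{GLS} ($\xi=0$) and in \cite{SokC} ($\xi=1$ and $\alpha\log\Lambda$ small). We need it for weak limits of saddle points, whose density is not known to be integrable. The proof is in Section \ref{sscr}.

\section{Proof of Theorems \ref{th1}, \ref{th2} and \ref{th3}}

\subsection{Strategy and tools of the proof}

The general plan is that of Lions \cite{Lions}: one solves approximate problems with a bound on the Morse index, and one uses the Coulomb tail to turn this bound into a bound on the eigenvalues. Here there are four steps.
\begin{enumerate}
\item Morse theory on $\mathscr M_n(\mathbf N)$ gives critical points with $i_-\le2k\le i_0$. Their energy is too low for them to contain a positron.
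\item The inequality $i_-\le2k$ and Proposition \ref{screen} keep $\mu_N$ away from $m$ as $n\to\infty$.
\item The orbitals and the sea then converge strongly.
\item The inequality $i_0\ge2k$ forces $\mu_N$ to approach $m$ as $k\to\infty$.
\end{enumerate}

\subsection{Approximate critical points}

\begin{proposition}\label{approx}
For every $k\ge0$ and every large finite $n$, there is a regular state $P$ of order $n$ with $i_-(P)\le2k\le i_0(P)$.
\end{proposition}

\begin{proof}
-- We first explain how to add a shell. Let $P'$ be a $G$-invariant state with $Q'=\Pi_{n_0}Q'\Pi_{n_0}$, let $\sigma$ be a type and let $\eps>0$. For each $r>0$ there is a sum $F$ of $k+1$ shells of type $\sigma$ in $\Ran\Pp\cap\gH_{n_0}^\perp$ with Fourier support in $B_r$. Let $\Gamma$ be the projector onto a shell of $F$. By \eqref{kato}, \eqref{pot}, \eqref{expand} and Lemma \ref{threshold},
\[
\E(Q'+\Gamma)<\E(Q')+d_\sigma m+\eps
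\]
for all such $\Gamma$, provided $r$ is small. By continuity the same holds with $F$ replaced by $\Pi_nF$ for large $n$. This space still lies in $\Ran\Pp\cap\gH_{n_0}^\perp\subset\ker P'$.

\noindent-- Let $\mathbf N'$ be obtained from $\mathbf N$ by removing one shell of type $\sigma_0$. Let $e'$ be the infimum of $\E$ over $\bigcup_n\mathscr M_n(\mathbf N')$; it is finite since $\E\ge-\frac\alpha2\nc\nu^2$. Adding shells one by one to $\Pm$ shows that $e'\le m(N-d_0)$.

We now add a shell of type $\sigma_0$ to an almost minimizer for $e'$. The shells of $\Pi_nF$ form a projective space $\mathbb CP^k$. We obtain a holomorphic embedding of $\mathbb CP^k$ in $\mathscr M_n(\mathbf N)$, on which $\E<e'+d_0m+\eta$. Its class in $H_{2k}(\mathscr M_n(\mathbf N),\mathbb R)$ is not zero, because the $k$-th power of the K\"ahler form has positive integral on it.

Every Morse function close enough to $\E$ therefore has a critical point of index $2k$ below the level $e'+d_0m+\eta$ \cite{Mil}. Let these functions tend to $\E$ in $C^2$. By compactness we obtain a critical point $P$ of $\E$ on $\mathscr M_n(\mathbf N)$ with
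\begin{equation}\label{level}
i_-(P)\le2k\le i_0(P),\qquad\E(Q)\le e'+d_0m+\eta\le mN+\eta .
\end{equation}

\noindent-- Since $P$ commutes with $D_{Q,n}$, we can write $P=\pi+\gamma_e-\gamma_h$, where $\pi=\chi_{(-\infty,0)}(D_{Q,n})$, $\gamma_e=P(1-\pi)$ and $\gamma_h=(1-P)\pi$. By Lemma \ref{gap}, $\gamma_e$ has $N_\sigma$ more shells of type $\sigma$ than $\gamma_h$. It remains to prove that $\gamma_h=0$.

Suppose that $\gamma_h$ contains a shell $\Gamma_1$, of type $\sigma$. Then $\gamma_e$ contains two orthogonal shells $\Gamma_2,\Gamma_3$ of types $\sigma$ and $\sigma_0$. Put $\Gamma=\Gamma_2+\Gamma_3-\Gamma_1$, so that $P-\Gamma\in\mathscr M_n(\mathbf N')$. Let $M=\Tr\Gamma^2\ge3d_0$ and $t=\Tr(|\D|\Gamma^2)\ge mM$. Lemma \ref{gap} gives $\alpha M\le4/27$ and $\Tr(D_Q\Gamma)\ge t/2$. By \eqref{kato}, $\nc{\rho_\Gamma}^2\le\nc{\rho_{\Gamma^2}}^2\le\frac\pi2Mt$. Hence
\[
e'\le\E(Q-\Gamma)\le\E(Q)-\Big(\frac12-\frac\pi{27}\Big)t\le\E(Q)-1.15\,d_0m .
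\]
This contradicts \eqref{level}, since $\eta\le m/10$.
\end{proof}

\subsection{Weak limits}\label{sweak}

Let $(P_n)$ be a sequence of regular states whose orders tend to infinity; infinite orders are allowed. We relabel the projectors so that $\Pi_n$ is the one attached to $P_n$. We write $D_n,\pi_n,W_n,\gamma_n,\psi_i^n,\mu_i^n$ for the corresponding objects.

By Lemma \ref{gap} and \eqref{lip}, $Q_n$ and $W_n$ are bounded for $\|\cdot\|_0$. Up to a subsequence,
\[
W_n\rightharpoonup W\text{ in }\gS_2,\qquad\psi_i^n\rightharpoonup\psi_i,\qquad\mu_i^n\to\mu_i\ge m/2 .
\]
Put $\gamma=\sum\kb{\psi_i}{\psi_i}$ and $Q=W+\gamma$. By Lemma \ref{weak}, both $D_{Q_n}$ and $D_n$ tend strongly to $D_Q$. The $D_n$ are uniformly bounded and have no spectrum in $(-m/2,m/2)$. Therefore
\[
\pi_n\to\pi:=\chi_{(-\infty,0)}(D_Q)\text{ strongly},\qquad W=\pi-\Pm,\qquad D_Q\psi_i=\mu_i\psi_i .
\]
The bound on $V$ in Lemma \ref{gap} passes to the limit. It shows that the form of $D_Q$ is positive on $\Ran\Pp$ and negative on $\Ran\Pm$. By \eqref{index} we get $\Tr_0W=0$, and so
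\[
q:=\Tr_0Q=\sum_i\|\psi_i\|^2\le N .
\]

\subsection{Upper bound on the eigenvalues}

\begin{proposition}\label{upper}
Assume the hypotheses of Theorem \ref{th1} or of Theorem \ref{th3}. If $i_-(P_n)\le2k$ for all $n$, then $\mu_N<m$.
\end{proposition}

\begin{proof}
Suppose that $\mu_N\ge m$. Take a shell of $\gamma_n$ with eigenvalue $\mu_N^n$. We may assume that its type $\sigma$ is fixed, and we put $d=d_\sigma$. The shell is the range of an equivariant isometry $u_n$ defined on a fixed model $\mathbb C^d$ of this representation. We may assume that $u_n\rightharpoonup u$. By Schur's lemma $u^*u=t$ for some $t\in[0,1]$, and $q\le N-d(1-t)\le N-1+t$.

If $\xi=1$, then $q-Z<t$. If $\xi=0$, then $q<Z$. Since $\epsilon\ge1$, in both cases
\begin{equation}\label{zeff}
\zeta:=\xi t-\frac{q-Z}\epsilon>0 .
\end{equation}

\noindent-- \emph{Test operators.} Fix a complex space $F$, of dimension $k+1+Nd$, of equivariant maps $f$ from $\mathbb C^d$ to the upper spinors with Fourier transform in $C_c^\infty(B_1)$. We write $f_a$ and $u_a$ for the images of the $a$-th basis vector, and $f^R=R^{-3/2}f(\cdot/R)$. Let $F_R\subset F$ consist of the $f$ such that all the $f_a^R$ are orthogonal to all the $\psi_i$. Its dimension is at least $k+1$. For $f\in F_R$, the operator
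\[
A_n=(1-P_n)\Pi_nf^Ru_n^*
\]
is admissible at $P_n$. As $n\to\infty$ we have $\gamma_nf^R\to0$, so $(1-P_n)\Pi_nf^R\to g:=(1-\pi)f^R$ in norm. By \eqref{hess} and Lemma \ref{weak},
\begin{equation}\label{limh}
\lim_nh(A_n)\le\sum_a\ps{g_a}{(D_Q-m)g_a}+\frac\alpha2\I(A+A^*,A+A^*),\qquad A=gu^* .
\end{equation}
We now expand the right side as $R\to\infty$, for an arbitrary $f\in F$.

\noindent-- \emph{The first term.} Let $\phi=(\rho_Q-\nu)\cou\in L^6$. The functions $R|f_a^R|^2$ tend weakly to $0$ in $L^{3/2}$, so $\|\phi f_a^R\|=o(R^{-1/2})$. Both $\|R_Qf_a^R\|$ and $\|(\D-m)f_a^R\|$ are $O(R^{-1})$. Since $D_Q-m\le-m$ on $\Ran\pi$,
\begin{equation}\label{pif}
m\|\pi f_a^R\|\le\|(D_Q-m)f_a^R\|=o(R^{-1/2}).
\end{equation}
We may thus replace $g_a$ by $f_a^R$, with an error $o(R^{-1})$.

As $f_a$ is an upper spinor, Lemma \ref{threshold} gives $\ps{f_a^R}{(\D-m)f_a^R}=O(R^{-2})$. The kernels $Rf_a^R(x)f_a^R(y)^*/|x-y|$ are unitary dilations of a fixed element of $L^2(\mathbb R^6)$. They tend weakly to $0$, so $\ps{f_a^R}{R_Qf_a^R}=o(R^{-1})$. By Proposition \ref{screen}, the first term of \eqref{limh} equals
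\[
\frac{\alpha(q-Z)}{\epsilon R}\,c(f)+o(R^{-1}),\qquad c(f):=\sum_a\int\frac{|f_a(x)|^2}{|x|}dx .
\]

\noindent-- \emph{The second term.} For $A'=f^Ru^*$, the norms $\nc{\rho_{A'}}$ and $\nx{A'}$ are $O(R^{-1/2})$. By \eqref{pif} we may replace $A$ by $A'$. The functions $R^{3/5}|f_a^R|^{6/5}$ tend weakly to $0$ in $L^{5/2}$, so the Hardy-Littlewood-Sobolev inequality gives
\[
\nc{u_b^*f_a^R}\le K\|u_b^*f_a^R\|_{L^{6/5}}=o(R^{-1/2}).
\]
Here $u_b^*f_a^R$ is the pointwise scalar product. Both $\nc{\rho_{A'+A'^*}}^2$ and $X(A',A'^*)$ are sums of Coulomb products of such functions, hence are $o(R^{-1})$. Finally, by dominated convergence,
\[
R\nx{A'}^2=\sum_{a,b}\iint\frac{(f_b^*f_a)(x)\,(u_a^*u_b)(y)}{|x-y/R|}dxdy\longrightarrow t\,c(f).
\]
The second term of \eqref{limh} is therefore $-\alpha\xi t\,c(f)/R+o(R^{-1})$.

\noindent-- The right side of \eqref{limh} is a quadratic form on the finite-dimensional space $F$. Multiplied by $R$, it tends to $-\alpha\zeta c(f)$, which is negative definite by \eqref{zeff}. We fix $R$ large and then take $n$ large. This gives $i_-(P_n)\ge2k+2$, a contradiction.
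\end{proof}

\subsection{Strong convergence}

We keep the notation of Section \ref{sweak}, and we put
\[
f_i^n=\psi_i^n-\psi_i,\qquad\omega_n=W_n-W,\qquad\delta_n=Q_n-Q,\qquad
\vartheta=\frac\alpha m\sup_n\Tr(|\D|\gamma_n).
\]
By Lemma \ref{gap}, $\vartheta\le4/27$.

\begin{lemma}\label{key}
As $n\to\infty$,
\[
\sum_i\ps{f_i^n}{(|\D|-\mu_i)f_i^n}+\Tr(|\D|\omega_n^2)+\alpha(1-2\vartheta)\nc{\rho_{\delta_n}}^2
\le\alpha\xi(1+\pi\vartheta)\nx{\delta_n}^2+o(1).
\]
\end{lemma}

\begin{proof}
-- \emph{The sea.} The projector $\pi_n$ is the negative spectral projector of $D_n$, and $0\le\Pi_n\pi\Pi_n\le1$. For finite orders, which is the only case where we use the lemma, it follows that
\[
\ell_{Q_n}(W_n)\le\ell_{Q_n}(\Pi_nW\Pi_n)=\ell_{Q_n}(W)+o(1).
\]
Now $\ell_{Q_n}=\ell_Q+\alpha\I(\delta_n,\cdot)$, and weak convergence gives
\[
\ell_Q(\omega_n)=\Tr(|\D|W_n^2)-\Tr(|\D|W^2)+o(1)=\Tr(|\D|\omega_n^2)+o(1).
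\]
Hence
\begin{equation}\label{sea}
\Tr(|\D|\omega_n^2)+\alpha\I(\delta_n,\omega_n)\le o(1).
\end{equation}

\noindent-- \emph{The electrons.} Let $U_n=V[\delta_n]$ and $f=f_i^n$. We subtract the equations of $\psi_i^n$ and $\psi_i$. As $D_Q-\D$ is compact,
\[
\Pi_n\big((\D-\mu_i)f+U_n\psi_i^n\big)\to0 .
\]
We pair this with $f_+-f_-=f-2f_-$, and we use $(1-\Pi_n)f\to0$ and $U_n\psi_i\to0$. This gives
\[
\ps f{(|\D|-\mu_i)f}+2\mu_i\|f_-\|^2=-\ps{\psi_i^n}{U_n\psi_i^n}+2\operatorname{Re}\ps{f_-}{U_n\psi_i^n}+o(1).
\]
Since $2\mu_i\ge m$, the second term on the right is at most $2\mu_i\|f_-\|^2+m^{-1}\|U_n\psi_i^n\|^2$. We sum over $i$ and use \eqref{pot} and $\Tr(U_n\gamma)\to0$:
\[
\sum_i\ps{f_i^n}{(|\D|-\mu_i)f_i^n}+\alpha\I(\delta_n,\gamma_n-\gamma)\le\alpha\vartheta\big(2\nc{\rho_{\delta_n}}^2+\pi\xi\nx{\delta_n}^2\big)+o(1).
\]
Adding \eqref{sea} proves the lemma.
\end{proof}

\begin{proposition}\label{compact}
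Assume the hypotheses of Theorem \ref{th1} or of Theorem \ref{th3}. If the orders are finite and $\mu_N<m$, then $\psi_i^n\to\psi_i$ and $\|W_n-W\|_0\to0$. The limit $\pi+\gamma$ is a regular state of infinite order, and it satisfies \eqref{scf}.
\end{proposition}

\begin{proof}
For $\xi=0$ the convergence follows at once from Lemma \ref{key} and \eqref{lip}.

In the case of Theorem \ref{th1}, the functions $\sqrt{\rho_{\gamma_n}}$ are radial and bounded in $H^1$. They are therefore precompact in $L^{12/5}$ \cite{Str}. They dominate the $|\psi_i^n|$, and $\psi_i^n\to\psi_i$ pointwise because of the cut-off. Hence $f_i^n\to0$ in $L^{12/5}$, and $\nx{\gamma_n-\gamma}\to0$ by the Hardy-Littlewood-Sobolev inequality. By \eqref{kato},
\[
\alpha(1+\pi\vartheta)\nx{\delta_n}^2\le\tfrac12\Tr(|\D|\omega_n^2)+o(1),
\]
and Lemma \ref{key} gives the convergence again. The orthonormality of the orbitals, the types of the shells and the energy bound pass to the limit.
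\end{proof}

\subsection{Lower bound on the eigenvalues: end of the proof of Theorems \ref{th1} and \ref{th3}}

\begin{lemma}\label{lower}
Let $P$ be a regular state of finite order. Then $i_0(P)\le2N\mathcal N$, where $\mathcal N$ is the dimension of the non-positive spectral subspace of
\[
|\D|-\mu_N-\mathcal K,\qquad\mathcal K:=2W|\D|W-(D_Q-\D)+4N\alpha\,\rho_\gamma\cou .
\]
\end{lemma}

\begin{proof}
Let $A$ be admissible. Put $f_i=A\psi_i$, $v_1=A\gamma+\gamma A^*$ and $v_2=A\pi+\pi A^*$. The range of $A$ lies in the positive spectral subspace of $D_{Q,n}$. Hence \eqref{hess} gives
\[
h(A)\ge\sum_i\ps{f_i}{(D_Q-\mu_N)f_i}+\Tr(|D_{Q,n}|v_2^2)-\alpha\nx{v_1}^2-\alpha\nx{v_2}^2 .
\]
By Lemma \ref{gap} and \eqref{kato}, the two terms in $v_2$ add up to at least $\frac14\ns2{v_2}^2$. Next,
\[
\nx{v_1}^2\le4N\sum_i\ps{f_i}{(\rho_\gamma\cou)f_i}.
\]
Since $\pi f_i=0$, we have $\Pm f_i=-Wf_i$, and so $\ps{f_i}{\D f_i}=\ps{f_i}{(|\D|-2W|\D|W)f_i}$. Altogether,
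\[
h(A)\ge\tfrac14\ns2{v_2}^2+\sum_i\ps{f_i}{(|\D|-\mu_N-\mathcal K)f_i}.
\]
The operator $A$ is determined by $v_2$ and the $f_i$. Thus $h$ is positive definite on a subspace of real codimension at most $2N\mathcal N$.
\end{proof}

\noindent-- Fix $k$, and let $P_{k,n}$ be given by Proposition \ref{approx}. By Propositions \ref{upper} and \ref{compact}, a subsequence converges to a critical point $P^{(k)}$ of the form \eqref{scf}.

\noindent-- Suppose that $\mu_N^{(k)}\le m-2\eps$ for some $\eps>0$ and infinitely many $k$. For these $k$, choose $n_k\ge k$ such that the highest level of $P_{k,n_k}$ is at most $m-\eps$. By Proposition \ref{compact}, a subsequence of $(P_{k,n_k})_k$ converges strongly. By \eqref{pot}, the operators $\mathcal K$ then converge in norm to a compact operator. Since $|\D|-\mu_N\ge\eps$, the numbers $\mathcal N$ stay bounded. This contradicts $i_0(P_{k,n_k})\ge2k$.

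Hence $\mu_N^{(k)}\to m$. As $\mu_N^{(k)}<m$, infinitely many of the $P^{(k)}$ are distinct.

\noindent-- The $P^{(k)}$ are regular of infinite order. Proposition \ref{upper} applies to any subsequence of them and shows that $i_-(P^{(k)})\to\infty$. This proves Theorems \ref{th1} and \ref{th3}.\hfill$\Box$

\subsection{Proof of Theorem \ref{th2}}\label{smol}

Here $G$ is trivial, $\xi=1$ and $\alpha$ is small. Constants $K$ depend only on $\Lambda,\nu,N$; constants $K_k$ may also depend on $k$.

Let $P$ be a regular state of finite order. The energy bound and \eqref{kato} give $\Tr(|\D|Q^2)\le K$. Therefore $\|Q\|_0+\|W\|_0\le K$, and $\vartheta\le K\alpha$ in Lemma \ref{key}. The inequality $\ell_Q(W)\le0$ gives $\ns2W^2\le K\alpha\|W\|_0$, so $\|W\|_0\le K\alpha$ by \eqref{lip}. With \eqref{pot} we obtain
\begin{equation}\label{vw}
\begin{aligned}
\|(D_Q-\D)f\|&\le K\alpha\||\nabla|^{1/2}f\|,\\
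|\ps f{V[W]f}|&\le K\alpha^2\|f\|^{3/2}\|\nabla f\|^{1/2}\le K\sqrt\alpha\big(\|\nabla f\|^2+\alpha^2\|f\|^2\big).
\end{aligned}
\end{equation}
These bounds also hold for strong limits of such states.

\paragraph{Step 1.} \emph{For each $k\ge0$ there is $c_k>0$ such that, for $\alpha$ small and then $n$ large or infinite, $i_-(P)\le2k$ implies $m-\mu_N\ge c_k\alpha^2$.}

Let $\Gamma=\kb{\psi_N}{\psi_N}$. For $g\in\gH_n\cap\ker P$, formula \eqref{hess} reads
\[
h(\kb g{\psi_N})=\ps g{(D_Q-V[\Gamma]-\mu_N)g}.
\]
Fix a complex space $F$, of dimension $k+1+N$, of radial multiples of a constant upper spinor, with Fourier transforms in $C_c^\infty(B_1)$. Let $R=\lambda/\alpha$ with $1\le\lambda\le1/\alpha$. Take $n$ so large that $\|(1-\Pi_n)f^R\|\le R^{-2}\|f\|$ on $F$.

Consider a unit vector $f\in F$ with $\gamma f^R=0$, and put $g=(1-\pi)\Pi_nf^R$. By \eqref{vw}, $\|(D_Q-m)f^R\|\le K_k/R$. As in \eqref{pif}, we deduce $\|\pi\Pi_nf^R\|\le K_k/R$. Also $\|V[\Gamma]f^R\|\le K_k/R$. So if $m-\mu_N\le c\alpha^2$ with $c>0$, then
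\[
h(\kb g{\psi_N})\le\ps{f^R}{(D_Q-V[\Gamma]-m)f^R}+K_kR^{-2}+c\alpha^2 .
\]
Since $R_{\gamma-\Gamma}\ge0$,
\[
D_Q-V[\Gamma]\le\D+\alpha(\rho_{\gamma-\Gamma}-\nu)\cou+V[W].
\]
By Newton's theorem, the potential of the radial density $|f^R|^2$ is largest at the origin, where it equals $R^{-1}\int|f|^2/|x|$. Its integral against $\nu$ is $Z+o(1)$ times this value as $R\to\infty$. With \eqref{vw} and Lemma \ref{threshold} we get, as $\alpha\to0$,
\[
\alpha^{-2}h(\kb g{\psi_N})\le-\frac{Z-N+1}\lambda\int\frac{|f|^2}{|x|}+\frac{K_k}{\lambda^2}+c+o(1),
\]
uniformly in $f$. We choose $\lambda$ large, then $c=c_k$ small, then $\alpha$ small. The right side is then negative on a complex space of dimension $k+1$, and so $i_-(P)\ge2k+2$.

\paragraph{Step 2.} \emph{For $\alpha$ small, the conclusion of Proposition \ref{compact} holds as soon as $m-\mu_N>K\alpha^4$.}

Let $\Gamma_n=\sum_i\kb{f_i^n}{f_i^n}$. By Lemma \ref{weak}, we may replace $\delta_n$ by $\Gamma_n+\omega_n$ in Lemma \ref{key}. Put $a_n=\nc{\rho_{\Gamma_n}}$ and $b_n=\ns2{\omega_n}$. We have $\nx{\Gamma_n}\le a_n$ by \eqref{kato}, and $\nc{\rho_{\omega_n}}+\nx{\omega_n}\le Kb_n$ by \eqref{lip} and \eqref{dens}. The direct and exchange energies of $\Gamma_n$ thus cancel up to $K\vartheta a_n^2$:
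\begin{align*}
\sum_i\ps{f_i^n}{(|\D|-\mu_N)f_i^n}+b_n^2&\le K\alpha(\alpha a_n^2+a_nb_n+b_n^2)+o(1)\\
&\le K\alpha^2a_n^2+\tfrac12b_n^2+o(1).
\end{align*}
By \eqref{kato}, $a_n^2\le K\sum_i\ps{f_i^n}{|\nabla|f_i^n}$. By Lemma \ref{threshold}, $E(p)-K\alpha^2|p|\ge m-K'\alpha^4$. Hence $f_i^n\to0$ and $b_n\to0$ if $m-\mu_N>K'\alpha^4$.

\paragraph{Step 3.} \emph{For each $\eps\in(0,1)$ there is $k(\eps)$ such that, for $\alpha$ small and $n$ finite, $i_0(P)\ge2k(\eps)$ implies $m-\mu_N\le\eps\alpha^2$.}

Suppose that $m-\mu_N\ge\eps\alpha^2$. We use $V[\gamma]\ge0$, \eqref{vw} and Lemma \ref{threshold}. For $\alpha$ small, depending on $\eps$,
\[
|\D|-\mu_N-\mathcal K\ge L-KW^2-\alpha(|\nu|+4N\rho_\gamma)\cou,\qquad L:=\tfrac12(-\Delta/K_0+\eps\alpha^2).
\]
Since $|x|^{-1}\in L^2+L^4$, the Kato-Seiler-Simon inequality and scaling give, uniformly in $y$,
\[
\ns4{L^{-1/2}|\cdot-y|^{-1}L^{-1/2}}\le K/(\alpha\sqrt\eps).
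\]
Moreover $\ns4{L^{-1/2}W^2L^{-1/2}}\le K/\eps$. By the Birman-Schwinger principle, $\mathcal N\le K\eps^{-4}$. We conclude with Lemma \ref{lower}.

\paragraph{Conclusion.} We may assume that $c_k<1$. Put $k_0=0$, and let $k_j$ be $k(\eps_j)$, where $\eps_j=\frac12\min_{l<j}c_{k_l}$. For $\alpha$ small, the three steps apply to $k_0,\dots,k_J$. By Steps 1 and 2, the states given by Proposition \ref{approx} for $k=k_j$ converge along a subsequence to a critical point of the form \eqref{scf}. By Steps 1 and 3, for $1\le j\le J$ it satisfies
\[
c_{k_j}\alpha^2\le m-\mu_N\le\eps_j\alpha^2 .
\]
These intervals are disjoint, so the $J$ critical points are distinct. Since $\eps_j<c_0$, Step 1 with $k=0$ shows that each of them has positive Morse index.\hfill$\Box$

\section{Proofs of the results on the vacuum}

\subsection{Proof of Lemma \ref{threshold}}\label{sthr}

The case $\xi=0$ is clear, so let $\xi=1$. Put $a_l=g_l/E$ on $[0,\Lambda]$ and $a_l=0$ beyond, for $l=0,1$. Put $M=g_0(0)=1+\frac\alpha\pi\int a_0$. Integrating over the angles in \eqref{free}, we find
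\[
g_0(r)=1+\frac{\alpha r}\pi\int_0^\infty a_0(rx)k_0(x)dx,\qquad
\frac{g_1(r)}r=1+\frac\alpha\pi\int_0^\infty a_1(rx)k_1(x)dx .
\]
The kernels satisfy $k_l(x)=x^2k_l(1/x)$, and for $x<1$,
\[
k_0(x)=\sum_{j\ge0}\frac{x^{2j+2}}{2j+1},\qquad k_1(x)=\sum_{j\ge1}\frac{2j}{4j^2-1}x^{2j+1}.
\]
From these series we read off the following facts.
\begin{itemize}
\item $\int_0^1k_0=\int_1^\infty(k_0-1)=\frac12$. Hence $\int_0^\infty(k_0-1)=0$ and $\int_0^\infty(k_0-1)_+\le1$.
\item $k_0\le1$ on $[0,\frac12]$, $k_0\ge1$ on $(1,\infty)$, and $k_0-1\le1/(2x^2)$ on $[2,\infty)$.
\item The function $k_1(x)-\frac2{3x}\mathbf 1_{x>1}$ is non-negative, with integral at most $1$.
\end{itemize}
With $b=1-a_0\in[0,1]$ and $z(r)=1+\frac{2\alpha}{3\pi}\int_r^\Lambda a_1(s)\frac{ds}s$, we obtain
\begin{equation}\label{gg}
M-g_0(r)=\frac{\alpha r}\pi\int_0^\infty b(rx)(k_0(x)-1)dx\le\frac{\alpha r}\pi,\qquad z(r)\le\frac{g_1(r)}r\le z(r)+\frac\alpha\pi .
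\end{equation}

Fix $r$, and put $z=z(r)$ and $s_*=M/(2z)$. As $M\le1+\alpha\Lambda/\pi\le2\Lambda$, we have $s_*\le\Lambda$. For $r/2\le s\le s_*$, \eqref{gg} gives $g_1(s)\le(1+\alpha)zs$ and $g_0(s)\ge(1-\alpha)M$. Hence $b(s)\le(g_1(s)/g_0(s))^2\le(s/s_*)^2$. So, with $y=r/s_*$,
\[
b(rx)\le\min(1,x^2y^2)\qquad\text{for }x\ge\tfrac12 .
\]
In the integral of \eqref{gg}, the interval $[0,\frac12]$ contributes at most $0$. The interval $[\frac12,2]$ contributes at most $2y$, and $[2,\infty)$ at most $y$. Thus $M-g_0(r)\le6\alpha zr^2/(\pi M)$, and
\[
E^2\ge M^2-2M(M-g_0)+g_1^2\ge M^2+\Big(1-\frac{12\alpha}\pi\Big)z^2r^2\ge M^2+\frac{r^2}2 .
\]
This proves that $m=M$ and gives the lower bound on $E$. Since $z\le g_0(r)$, it also gives $M-g_0(r)\le K(\Lambda)r^2$. Finally, $b(s)\le s^2$ on $[0,\Lambda]$ by \eqref{form}, so \eqref{gg} gives $g_0(r)-M\le\alpha r^3$.\hfill$\Box$

\subsection{Proof of Proposition \ref{screen}}\label{sscr}

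Write $A^{\rm od}=A^{+-}+A^{-+}$. Put $W=\pi-\Pm$, $w=W^{\rm od}$ and $Y=Q-w$. The operator $Y$ is trace class, and $\Tr Y=\Tr_0Q$. Let $\varrho=\rho_Q-\nu$, $\phi=\varrho\cou$ and $V=D_Q-\D\in\gS_6$.

The $(+-)$ block of the equation $[D_Q,\pi]=0$ is
\[
|\D|W^{+-}+W^{+-}|\D|+V^{+-}=-[V,W]^{+-}.
\]
We add the adjoint equation and use H\"older's inequality in Schatten spaces:
\begin{equation}\label{lin}
|\D|w+w|\D|-\alpha\xi R_w^{\rm od}=-\alpha\phi^{\rm od}+\alpha\xi R_Y^{\rm od}+S,\qquad S\in\gS_{3/2}.
\end{equation}

\paragraph{Decomposition along the momentum transfer.} For $A\in\gS_2$, put $A_k(u)=\widehat A(u+\frac k2,u-\frac k2)$. Then
\[
\widehat{\rho_A}(k)=(2\pi)^{-3/2}\int\Tr_{\mathbb C^4}A_k(u)du,\qquad(R_A)_k=\mathcal RA_k:=\frac1{2\pi^2}|\cdot|^{-2}*A_k,
\]
the second formula being valid where both momenta lie in $B_\Lambda$. The map $A\mapsto(A_k)_k$ is bounded from $\gS_2$ to $L^2_kL^2_u$. It is bounded from $\gS_1$ to $L^\infty_kL^1_u$, as one sees on operators of rank one. By interpolation it is bounded from $\gS_{3/2}$ to $L^3_kL^{3/2}_u$.

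We extend the symbols $\mathcal P^0_\pm$ and $E$ by zero outside $B_\Lambda$. On matrix-valued functions of $u$, define the orthogonal projection
\[
(\Theta_kF)(u)=\sum_\pm\mathcal P^0_\pm(u+\tfrac k2)F(u)\mathcal P^0_\mp(u-\tfrac k2).
\]
Let $I_k$ be its value on the constant identity matrix, and put
\[
E_k(u)=E(u+\tfrac k2)+E(u-\tfrac k2),\qquad H_k=\Theta_k(E_k-\alpha\xi\mathcal R)\Theta_k+1-\Theta_k .
\]
Kato's inequality reads $\mathcal R\le\frac\pi2|u|$. On the range of $\Theta_k$ we have $E_k\ge2\max(1,|u|)$, and therefore $H_k\ge1$. Equation \eqref{lin} becomes, for almost every $k$,
\begin{equation}\label{fibre}
H_kw_k=-\alpha(2\pi)^{-3/2}\widehat\phi(k)I_k+\alpha\xi\Theta_k\mathcal RY_k+S_k .
\end{equation}
Moreover $\widehat{\rho_w}(k)=(2\pi)^{-3/2}\ps{I_k}{w_k}$.

\paragraph{The linear response.} The integral in \eqref{free} is the Riesz potential of a bounded function with compact support. Its gradient is a Riesz transform, so it lies in $L^6$. Hence $\mathcal P^0_\pm\in W^{1,6}(B_\Lambda)$. Since $\Pp(p)\Pm(p')=\Pp(p)(\Pm(p')-\Pm(p))$, we get $\|I_k\|_{L^6}\le K|k|$. We also get that $I_{te}/t$ converges in $L^2$ as $t\downarrow0$, for each unit vector $e$.

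Let $\Phi_k=H_k^{-1}I_k$. It is supported in $B_\Lambda$, it satisfies $\|\Phi_k\|_{L^2}\le K|k|$, and
\[
E_k\Phi_k=I_k+\alpha\xi\Theta_k\mathcal R\Phi_k .
\]
The operator $\mathcal R$ maps $L^2$ to $L^6$, and $L^6(B_\Lambda)$ to $L^\infty$. Therefore
\[
\|\Phi_k\|_{L^6}+\|\mathcal R\Phi_k\|_{L^\infty}\le K|k| .
\]
We pair \eqref{fibre} with $\Phi_k$ and use $\widehat\phi=4\pi\widehat\varrho/|k|^2$. This gives
\[
\widehat{\rho_w}(k)=-B(k)\widehat\varrho(k)+|k|s(k),\qquad
B(k):=\frac{\alpha}{2\pi^2}\frac{\ps{I_k}{H_k^{-1}I_k}}{|k|^2}\ge0,
\]
where $|s(k)|\le K(\|Y_k\|_{L^1}+\|S_k\|_{L^{3/2}})$. In particular $s\in L^3_{\rm loc}$.

The function $B$ is radial, by the rotation invariance of $\D$. As $k\to0$, $H_k$ tends strongly to $H_0$, and so $H_k^{-1}$ tends strongly to $H_0^{-1}$. Hence $B$ has a limit $B(0)\ge0$ at the origin. We set $\epsilon=1+B(0)$.

\paragraph{End of the proof.} Since $\varrho=\rho_w+\rho_Y-\nu$,
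\[
\widehat\varrho(k)=\frac{\widehat{\rho_Y}(k)-\widehat\nu(k)+|k|s(k)}{1+B(k)} .
\]
The function $\rho_Y-\nu$ is integrable, with integral $\Tr_0Q-Z$. We insert this formula in
\[
R\,D\big(\varrho,R^{-3}g(\cdot/R)\big)=4\pi\int\frac{\overline{\widehat\varrho(k/R)}\,\widehat g(k)}{|k|^2}dk .
\]
If $\widehat g$ is supported in $B_r$, H\"older's inequality bounds the contribution of $s$ by
\[
4\pi\|s\|_{L^3(B_{r/R})}\,\big\||k|^{-1}\widehat g\big\|_{L^{3/2}},
\]
which tends to $0$. By dominated convergence, the other terms tend to
\[
\frac{\Tr_0Q-Z}\epsilon\,\frac{4\pi}{(2\pi)^{3/2}}\int\frac{\widehat g(k)}{|k|^2}dk=\frac{\Tr_0Q-Z}\epsilon\int\frac{g(x)}{|x|}dx .
\]
This proves the proposition.\hfill$\Box$

{\small
\begin{thebibliography}{HLSo07}

\bibitem[CI89]{CI} P. Chaix and D. Iracane. From quantum electrodynamics to mean-field theory. I. The Bogoliubov-Dirac-Fock formalism. \emph{J. Phys. B} 22 (1989).

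\bibitem[ES99]{ES} M. J. Esteban and \'E. S\'er\'e. Solutions of the Dirac-Fock equations for atoms and molecules. \emph{Comm. Math. Phys.} 203 (1999).

\bibitem[GLS09]{GLS} P. Gravejat, M. Lewin and \'E. S\'er\'e. Ground state and charge renormalization in a nonlinear model of relativistic atoms. \emph{Comm. Math. Phys.} 286 (2009).

\bibitem[HLS05a]{HLS1} C. Hainzl, M. Lewin and \'E. S\'er\'e. Existence of a stable polarized vacuum in the Bogoliubov-Dirac-Fock approximation. \emph{Comm. Math. Phys.} 257 (2005).

\bibitem[HLS05b]{HLS2} C. Hainzl, M. Lewin and \'E. S\'er\'e. Self-consistent solution for the polarized vacuum in a no-photon QED model. \emph{J. Phys. A} 38 (2005).

\bibitem[HLS09]{HLS3} C. Hainzl, M. Lewin and \'E. S\'er\'e. Existence of atoms and molecules in the mean-field approximation of no-photon quantum electrodynamics. \emph{Arch. Ration. Mech. Anal.} 192 (2009).

\bibitem[HLSo07]{HLSo} C. Hainzl, M. Lewin and J. P. Solovej. The mean-field approximation in quantum electrodynamics: the no-photon case. \emph{Comm. Pure Appl. Math.} 60 (2007).

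\bibitem[JJ26]{JJ} E. Jeon and S. Jin. Excited states for the Hartree-Fock equations with interactions of arbitrary sign. arXiv:2612.05563.

\bibitem[Lew18]{Lew} M. Lewin. Existence of Hartree-Fock excited states for atoms and molecules. \emph{Lett. Math. Phys.} 108 (2018).

\bibitem[Lio87]{Lions} P.-L. Lions. Solutions of Hartree-Fock equations for Coulomb systems. \emph{Comm. Math. Phys.} 109 (1987).

\bibitem[LL01]{LL} E. H. Lieb and M. Loss. \emph{Analysis}, second edition. American Mathematical Society, 2001.

\bibitem[LS77]{LS} E. H. Lieb and B. Simon. The Hartree-Fock theory for Coulomb systems. \emph{Comm. Math. Phys.} 53 (1977).

\bibitem[Mil63]{Mil} J. Milnor. \emph{Morse Theory}. Princeton University Press, 1963.

\bibitem[Pat00]{Pat} \'E. Paturel. Solutions of the Dirac-Fock equations without projector. \emph{Ann. Henri Poincar\'e} 1 (2000).

\bibitem[Sim05]{Sim} B. Simon. \emph{Trace Ideals and Their Applications}, second edition. American Mathematical Society, 2005.

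\bibitem[Sok13]{SokC} J. Sok. Charge renormalisation in a mean-field approximation of QED. Preprint, 2013.

\bibitem[Sok14a]{Sok1} J. Sok. Existence of ground state of an electron in the BDF approximation. \emph{Rev. Math. Phys.} 26 (2014).

\bibitem[Sok14b]{SokP} J. Sok. The positronium in a mean-field approximation of quantum electrodynamics. Preprint, 2014.

\bibitem[Sok14c]{SokD} J. Sok. The positronium and the dipositronium in a Hartree-Fock approximation of quantum electrodynamics. arXiv:1407.1602.

\bibitem[Str77]{Str} W. A. Strauss. Existence of solitary waves in higher dimensions. \emph{Comm. Math. Phys.} 55 (1977).

\bibitem[Tha92]{Th} B. Thaller. \emph{The Dirac Equation}. Springer, 1992.

\end{thebibliography}}

\end{document}
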